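\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,dsfont,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\hg}{\widehat{\boldsymbol{\gamma}}}
\newcommand{\tg}{\widetilde{\boldsymbol{\gamma}}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hT}{\widehat{\Theta}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wconv}{\Rightarrow}
\allowdisplaybreaks

\title{Efficient Finite-Sample Confidence Bands for Load-Sharing Systems with Unknown Parameters}
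\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The component failure times of a load-sharing system are commonly described by a baseline distribution function and finitely many load-sharing parameters. If both are unknown, the available confidence bands based on all failure times are justified only asymptotically, and only on bounded time intervals. This work provides a band that covers the baseline distribution function on the entire half-line with at least the nominal probability, for every sample size and all parameter values. Asymptotically, it has the same width as the plug-in band, and no valid band is narrower by a constant factor. The band encloses a confidence set of exact level, with which it agrees to first order. The main tool is a limit theory that extends to the last observation, under a necessary and sufficient condition on the weight function. It also shows that the plug-in band of Bedbur, K\"ohne, and Mies has asymptotically exact level on the whole half-line.
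\end{abstract}

\section{Introduction}

When one of several parallel motors, cables, or fibers fails, the survivors take over its share of the load, and their risk of failure changes. Sequential order statistics, due to \citet{Kam}, are a standard model for this effect. In the proportional hazards version, the $n$ components of a system start with hazard rate $\alpha_1\lambda_F$, and the $j^{\text{th}}$ failure moves the survivors to the rate $\alpha_{j+1}\lambda_F$. Here, $\lambda_F$ is the hazard rate of a baseline cumulative distribution function (cdf) $F$. The first $r$ failure times are then generalized order statistics (GOSs) with parameters $\gamma_j=(n-j+1)\alpha_j$. Given $M$ independent systems, we seek a random set in the plane that contains the graph of $F$ with a prescribed probability $q$, while $\gamma_2,\dots,\gamma_r$ are unknown.

Semiparametric estimators for this model and their limit theory on bounded intervals go back to \citet{KP}, and asymptotic tests are studied by \citet{Beu}. \citet{MB} obtain exact tests for $F$ by conditioning on a sufficient statistic. The closest work is that of \citet{BKM}, who construct exact bands for known $\bg=(\gamma_1,\dots,\gamma_r)$. For unknown $\bg$, they regard the inversion of the conditional test as intractable and propose a plug-in band. Their Theorem~6 states that its limiting coverage probability is at least $q$ on each bounded interval $(0,R]$, which, as their Remark~2 points out, is weaker than coverage of the whole graph. An exact band can of course be built from the first failure times alone, since these form a sample from $1-(1-F)^{\gamma_1}$. This discards much of the information, as Section~\ref{s:ex} illustrates.

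The resampling bands for the related Cox model are asymptotic as well; see \citet{LFW} and \citet{DPS}. More is known in the absence of nuisance parameters. \citet{Gill} treats the product-limit estimator on the whole line, and \citet{CCHM} characterize the weights for which the weighted Kolmogorov--Smirnov statistic converges. For bands in that setting, see \citet{SP}, \citet{DW}, and the time-uniform construction of \citet{HZR}.

In this paper, we remove the restrictions to large samples and to bounded intervals at the same time. Our results for unknown $\bg$ are as follows.
\begin{enumerate}
\item[(i)] We construct a band that contains the entire graph of $F$ with probability at least $q$, for all $M\geq2$, $F$, and $\bg$. It encloses a confidence set of exact level $q$ (Theorem~\ref{thm:exact}). No band of its form has coverage identically equal to $q$, apart from degenerate ones (Theorem~\ref{thm:neg}).
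\item[(ii)] We extend the limit theory to the whole half-line, under a condition on the weight function that is necessary and sufficient (Theorem~\ref{thm:clt}). It follows that the plug-in band of \citet{BKM} covers the whole graph with probability tending to $q$ (Theorem~\ref{thm:plugin}; see Remark~\ref{rem:psi} for a correction of the critical value).
\item[(iii)] The finite-sample band has the same asymptotic width as the plug-in band, and the exact set lies between two bands whose widths have ratio tending to one (Theorem~\ref{thm:main}). The width cannot be reduced by a constant factor (Theorem~\ref{thm:lower}).
\end{enumerate}
The construction combines the conditioning of \citet{MB} with a maximization over plausible values of the nuisance parameter, an idea of \citet{BB}. Most of the work goes into showing that nothing is lost asymptotically.

Section~\ref{s:gos} introduces the model and the estimators. Section~\ref{s:eb} contains the finite-sample results and Section~\ref{s:ab} the asymptotic ones, and Section~\ref{s:ex} gives an example in closed form. The proofs are collected in the Appendix.

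\section{Generalized Order Statistics}\label{s:gos}

Let $\mathcal F$ be the class of absolutely continuous cdfs with support $[0,\infty)$, and write $\Lambda_F=-\log(1-F)$ and $\gr(F)=\{(t,F(t)):t>0\}$. We fix $r\geq2$ and, for identifiability, the value of $\gamma_1$, so that $\bg$ ranges over $\Theta=\{\gamma_1\}\times(0,\infty)^{r-1}$. We observe $M\geq2$ independent vectors $(X_i^{(1)},\dots,X_i^{(r)})$ of GOSs based on $F\in\mathcal F$ and $\bg\in\Theta$. With $X_i^{(0)}=0$, this means that the spacings
\[
\Lambda_F(X_i^{(j)})-\Lambda_F(X_i^{(j-1)})\,,\qquad 1\leq i\leq M\,,\quad 1\leq j\leq r\,,
\]
are independent and exponentially distributed with rates $\gamma_j$; see \citet{CK}.

Let $t_1<\dots<t_m$, $m=rM$, be the pooled failure times, and set $t_0=0$ and $t_{m+1}=\infty$. We write $J_k=j$ if $t_k$ is the $j^{\text{th}}$ failure of its system, and call $J=(J_1,\dots,J_m)$ the failure pattern. For $\be\in\Theta$, let
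\[
Y_{kj}=\#\{i:X_i^{(j-1)}<t_k\leq X_i^{(j)}\}\,,\qquad R_k(\be)=\sum_{j=1}^r\eta_jY_{kj}\,,\qquad p_{kj}(\be)=\frac{\eta_jY_{kj}}{R_k(\be)}\,.
\]
These quantities are determined by $J_1,\dots,J_{k-1}$. The profile-likelihood estimator $\hg$ of \citet{KP} maximizes $L(\be)=\prod_{k=1}^m p_{kJ_k}(\be)$ over $\Theta$. For some patterns there is no unique maximizer, and we then set $\hg=(\gamma_1,\dots,\gamma_1)$. The estimator of $\Lambda_F$ and the associated variance scale are
\[
\hL(t)=\sum_{k:\,t_k\leq t}\frac1{R_k(\hg)}\,,\qquad \hv_k=M\sum_{l=1}^k\frac1{R_l(\hg)^2}\,.
\]
If $F$ is given, the maximum likelihood estimator $\tg(F)\in\Theta$ has components
\[
\widetilde\gamma_j(F)=\frac{M}{S_j(\Lambda_F)}\,,\quad 2\leq j\leq r\,,\qquad\text{where}\quad S_j(\Lambda)=\sum_{i=1}^M\big[\Lambda(X_i^{(j)})-\Lambda(X_i^{(j-1)})\big]\,.
\]
Below, $\asymp$ means that the ratio of the two sides lies between two positive constants.

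\begin{lemma}\label{la:basic}
\begin{enumerate}
\item[(a)] We have $\PP(J_k=j\,|\,J_1,\dots,J_{k-1})=p_{kj}(\bg)$. The variables $\xi_k=R_k(\bg)[\Lambda_F(t_k)-\Lambda_F(t_{k-1})]$, $1\leq k\leq m$, are independent standard exponential and independent of $J$.
\item[(b)] Uniformly in $M$, $k$, $J$, and $\be$ in a compact subset of $\Theta$,
\[
R_k(\be)\asymp m-k+1\,,\qquad M\sum_{l=1}^kR_l(\be)^{-2}\asymp\frac{k}{m-k+1}\,.
\]
\item[(c)] If $\hg$ maximizes $L$, then $S_j(\hL)=M/\widehat\gamma_j$ for $2\leq j\leq r$.
\end{enumerate}
\end{lemma}

\section{Exact Confidence Bands}\label{s:eb}

Throughout, $q\in(0,1)$ is fixed, and a weight function is a continuous mapping $g:(0,\infty)\to(0,\infty)$. For $c\in[0,\infty]$ and $1\leq k\leq m$, define
\begin{align*}
l_c(t)&=\hL(t_k)-c\,g(\hv_k)/\sqrt M\,,\qquad t_k\leq t<t_{k+1}\,,\\
u_c(t)&=\hL(t_k)+c\,g(\hv_k)/\sqrt M\,,\qquad t_{k-1}<t\leq t_k\,,
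\end{align*}
with $l_c=0$ on $(0,t_1)$ and $u_c=\infty$ on $(t_m,\infty)$. We consider the bands
\[
B(c)=\{(t,y)\in(0,\infty)\times(0,1):\ l_c(t)\leq-\log(1-y)\leq u_c(t)\}\,.
\]
Since $\Lambda_F$ is increasing,
\begin{equation}\label{eq:T}
\gr(F)\subset B(c)\quad\Longleftrightarrow\quad T(F):=\max_{1\leq k\leq m}\frac{\sqrt M\,|\Lambda_F(t_k)-\hL(t_k)|}{g(\hv_k)}\leq c\,.
\end{equation}
The distribution of $T(F)$ under the true $F$ is free of $F$, but it depends on $\bg$.

\subsection{Construction of the Band}\label{ss:con}

Let $e_{ij}$ be independent standard exponential variables and $\bar e_j=M^{-1}\sum_{i=1}^M e_{ij}$. For $\be\in\Theta$, let $\QQ_{\be}$ be the distribution of the artificial sample
\begin{equation}\label{eq:Q}
X_i^{(j)}=\frac{e_{i1}}{\gamma_1}+\sum_{l=2}^j\frac{e_{il}}{\eta_l\,\bar e_l}\,,\qquad 1\leq i\leq M\,,\quad 1\leq j\leq r\,.
\end{equation}
Because $(e_{il}/\bar e_l)_i$ is independent of $\bar e_l$, this is the conditional distribution of $(\Lambda_F(X_i^{(j)}))_{i,j}$ given $\tg(F)=\be$, whatever the value of $\bg$; see \citet[Theorem~4]{MB}. Under $\QQ_{\be}$, we write $T$ for the statistic \eqref{eq:T} evaluated at the standard exponential cdf.

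The difficulty in inverting a conditional test is that its critical value varies with the hypothesized cdf $F_0$ through $\tg(F_0)$. We therefore let the test also reject if $\tg(F_0)$ does not fit the failure pattern. For $2\leq j\leq r$, set
\[
\widehat\beta_j=\frac{\#\{(i,l):X_i^{(j)}<X_l^{(1)}\}}{M^2}\,,\qquad \beta_j(\be)=\prod_{l=1}^j\frac{\eta_l}{\gamma_1+\eta_l}\,,\qquad \Delta(\be)=\max_{2\leq j\leq r}|\widehat\beta_j-\beta_j(\be)|\,.
\]
Let $d(\be)$ be the $(1+q)/2$-quantile of $\Delta(\be)$ under $\QQ_{\be}$. Fix positive numbers $\varepsilon_M\to0$ with $\varepsilon_M\sqrt M/\log M\to\infty$, and define
\begin{align*}
\hT&=\{\be\in\Theta:\ \Delta(\be)\leq\max(d(\be),\varepsilon_M)\}\,,\\
c(\be)&=\min\{c\geq0:\ \QQ_{\be}(\be\in\hT,\ T\leq c)\geq q\}\,.
\end{align*}
The set $\hT$ depends on the data only through $J$. The number $c(\be)$ is non-random, and it is finite because $\QQ_{\be}(\be\in\hT)>q$. Finally, let
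\[
c^+=\sup_{\be\in\hT}c(\be)\,,\qquad c^-=\inf_{\be\in\hT}c(\be)\,,
\]
with $c^+=c^-=0$ if $\hT$ is empty.

\begin{thm}\label{thm:exact}
Let $g$ be any weight function, and let
\[
\mathcal C=\{F_0\in\mathcal F:\ \tg(F_0)\in\hT,\ \ T(F_0)\leq c(\tg(F_0))\}\,.
\]
The graph of every member of $\mathcal C$ lies in $B(c^+)$. For all $M\geq2$, $F\in\mathcal F$, and $\bg\in\Theta$,
\[
\PP(F\in\mathcal C)=q\qquad\text{and}\qquad\PP\big(\gr(F)\subset B(c^+)\big)\geq q\,.
\]
\end{thm}

The functions $d$ and $c$ do not involve the data and can be approximated by simulating from formula \eqref{eq:Q}. Computing the band then requires a maximization over $r-1$ real variables instead of a search through $\mathcal F$.

\subsection{Limits of Exactness}\label{ss:neg}

The band $B(c^+)$ may be conservative, and $c^+$ is infinite for some patterns. Neither feature can be removed by another choice of the critical value.

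\begin{thm}\label{thm:neg}
Fix $M\geq2$ and $F\in\mathcal F$, and let $\widehat c$ be any function of $J$ with values in $[0,\infty]$.
\begin{enumerate}
\item[(a)] If $\widehat c$ is always finite, then $\inf_{\bg\in\Theta}\PP(\gr(F)\subset B(\widehat c))=0$.
\item[(b)] If $0<\widehat c<\infty$ for at least one attainable pattern, then $\PP(\gr(F)\subset B(\widehat c))$ is not constant in $\bg$.
\end{enumerate}
\end{thm}

Part (a) is a phenomenon of the kind described by \citet{GH}. It shows that any finite plug-in critical value has worst-case coverage zero at every sample size, in contrast to $c^+$.

\section{Asymptotic Confidence Bands}\label{s:ab}

We first extend the limit theory to the whole half-line, and then use it to determine the width of the band from Section~\ref{ss:con}.

\subsection{Limit Theory on the Half-Line}\label{ss:lim}

The limit is most easily described for a standard exponential baseline cdf. In that case, let $y_j(x)=\PP(X_1^{(j-1)}\leq x<X_1^{(j)})$, $\rho=\sum_{j=1}^r\gamma_jy_j$, $\pi_j=\gamma_jy_j/\rho$, and $\pi=(\pi_2,\dots,\pi_r)^\top$. Define
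\[
v_{\bg}(x)=\int_0^x\frac{ds}{\rho(s)}\,,\qquad \psi(x)=\int_0^x\pi(s)\,ds\,,\qquad \Sigma=\int_0^\infty\big[\diag\pi(s)-\pi(s)\pi(s)^\top\big]\rho(s)\,ds\,.
\]
The matrix $\Sigma$ is positive definite, since $\pi_1,\dots,\pi_r$ are positive on $(0,\infty)$ and sum to one. The function $v_{\bg}$ is an increasing bijection of $[0,\infty)$, and we set $\phi=\psi\circ v_{\bg}^{-1}$. For a standard Brownian motion $W$ and an independent vector $Z\sim\mathcal N_{r-1}(0,\Sigma^{-1})$, let
\[
\widetilde W(z)=W(z)+\phi(z)^\top Z\,,\qquad K_{\bg}=\sup_{z>0}\frac{|\widetilde W(z)|}{g(z)}\,,
\]
and denote the $q$-quantile of $K_{\bg}$ by $e_{\bg}(q)$.

We call a weight function \emph{admissible} if $\sup_{z>0}|W(z)|/g(z)<\infty$ almost surely. This includes the weights of \citet{BKM}, which we take to be continuous:
\begin{equation}\label{eq:BKMg}
g\text{ is continuous and positive on }[0,\infty)\,,\qquad \lim_{z\to\infty}\sqrt{z\log\log z}/g(z)=0\,.
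\end{equation}
It also includes $g(z)=\sqrt{z\log\log(z+1/z+16)}$, which is of smaller order than each of these weights at both ends.

\begin{thm}\label{thm:clt}
Let the sample of size $M$ have parameter $\bg^{(M)}$, where $\bg^{(M)}\to\bg\in\Theta$. Then $\hh=\sqrt M\big(\log(\widehat\gamma_j/\gamma_j^{(M)})\big)_{2\leq j\leq r}\wconv Z$, and the following holds.
\begin{enumerate}
\item[(a)] For each $M$, one can realize $(J,t_1,\dots,t_m)$ together with a standard Brownian motion $W$ independent of $J$ such that
\[
\max_{1\leq k\leq m}\frac{\big|\sqrt M(\Lambda_F(t_k)-\hL(t_k))-W(\hv_k)-\phi(\hv_k)^\top\hh\big|}{g(\hv_k)}\longrightarrow0
\]
in probability, for every weight function with $\sqrt z/g(z)\to0$ as $z\to0$ and as $z\to\infty$.
\item[(b)] If $g$ is admissible, then $T(F)\wconv K_{\bg}$, and $K_{\bg}$ is finite almost surely. Otherwise, $T(F)\to\infty$ in probability.
\end{enumerate}
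\end{thm}

Part (b) is the counterpart, with estimated parameters, of Theorem~4.2.3 in \citet{CCHM} for the uniform empirical process. No monotonicity of $g$ is needed. To pass to coverage probabilities, we use the condition
\begin{equation}\label{eq:A}
\PP(K_{\bg}=e_{\bg}(q))=0\,.
\end{equation}
By Lemma~\ref{la:K} in the Appendix, it holds for all $q$ under assumption \eqref{eq:BKMg}, and for all $q$ sufficiently close to one if $g$ is merely admissible.

\begin{thm}\label{thm:plugin}
Let $F\in\mathcal F$ and $\bg\in\Theta$. If $g$ is admissible and \eqref{eq:A} holds, then $\PP(\gr(F)\subset B(e_{\hg}(q)))\to q$. If $g$ satisfies \eqref{eq:BKMg}, then the band of \citet{BKM},
\[
\overline B=\Big\{(t,y)\in(0,\infty)\times(0,1):\ \frac{\sqrt M}{g(v_{\hg}(\hL(t)))}\,\frac{|\widehat F(t)-y|}{1-\widehat F(t)}\leq e_{\hg}(q)\Big\}\,,\qquad \widehat F=1-e^{-\hL}\,,
\]
satisfies $\PP(\gr(F)\subset\overline B)\to q$ as $M\to\infty$.
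\end{thm}

\begin{remark}\label{rem:psi}
In the notation of \citet{BKM},
\[
\psi_j(\Lambda_F(t))=\gamma_j\int_0^t\frac{\E(\delta_j(s))}{\E(\gamma(s))}\,d\Lambda_F(s)\,.
\]
Their Theorem~5 (arXiv version) has $ds$ in place of $d\Lambda_F(s)$. The two expressions agree for a standard exponential baseline cdf, but not for the uniform one from which their critical value is computed. Theorem~\ref{thm:plugin} refers to the corrected value. Note that $\psi$ is in general unbounded.
\end{remark}

\subsection{Efficiency of the Finite-Sample Band}\label{ss:eff}

Together with Theorem~\ref{thm:exact}, the following statement is our main result.

\begin{thm}\label{thm:main}
Let $g$ be admissible, $F\in\mathcal F$, $\bg\in\Theta$, and $M\to\infty$.
\begin{enumerate}
\item[(a)] Both $c^+$ and $c^-$ converge to $e_{\bg}(q)$ in probability. For every $t>0$,
\begin{equation}\label{eq:width}
\sqrt M\,\big(u_{c^+}(t)-l_{c^+}(t)\big)\longrightarrow2\,e_{\bg}(q)\,g\big(v_{\bg}(\Lambda_F(t))\big)\qquad\text{in probability.}
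\end{equation}
Under condition \eqref{eq:A}, $\PP(\gr(F)\subset B(c^+))\to q$.
\item[(b)] If, in addition, $g(z)/(1+z)$ is bounded, then with probability tending to one
\[
\{F_0\in\mathcal F:\gr(F_0)\subset B(c^-)\}\ \subset\ \mathcal C\ \subset\ \{F_0\in\mathcal F:\gr(F_0)\subset B(c^+)\}\,.
\]
\end{enumerate}
\end{thm}

Part (b) inverts the exact conditional test up to a factor $1+o_P(1)$ in the critical value. The last theorem shows that, for each shape $g$, the constant in formula \eqref{eq:width} is the best possible, even among bands of arbitrary form whose level holds only in the limit. It reflects the semiparametric efficiency of Cox-type estimators; cf.\ \citet{BHHW}.

\begin{thm}\label{thm:lower}
Let $l_M\leq u_M$ be any sequence of confidence limits with
\[
\liminf_{M\to\infty}\ \inf_{F\in\mathcal F,\,\bg\in\Theta}\PP\big(l_M(t)\leq\Lambda_F(t)\leq u_M(t)\text{ for all }t>0\big)\geq q\,.
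\]
Let $g$ be admissible, $F\in\mathcal F$, $\bg\in\Theta$, and $0<c<e_{\bg}(q)$. Then there is some $t>0$ with
\[
\liminf_{M\to\infty}\PP\Big(\sqrt M\,\big(u_M(t)-l_M(t)\big)\leq2\,c\,g\big(v_{\bg}(\Lambda_F(t))\big)\Big)<1\,.
\]
\end{thm}

\section{Example}\label{s:ex}

Consider 1-out-of-2 systems with $\bg=(2,1)$, where $\gamma_2$ is treated as unknown. Then $\rho(x)=2e^{-x}$ and $\pi_2(x)=1-e^{-x}$, so that
\[
v_{\bg}(x)=(e^x-1)/2\,,\qquad\psi(x)=x-1+e^{-x}\,,\qquad\Sigma=1/3\,.
\]
With $x=\Lambda_F(t)$, the asymptotic variance of $\sqrt M\,\hL(t)$ is $v_{\bg}(x)+3\psi(x)^2$. For the estimator based on the first failure times alone, it is $(e^{2x}-1)/4$.
\begin{center}
\begin{tabular}{lrrr}
\toprule
$F(t)$ & $0.5$ & $0.9$ & $0.99$\\
\midrule
all failure times & $0.61$ & $10.40$ & $88.71$\\
first failure times only & $0.75$ & $24.75$ & $2499.75$\\
\bottomrule
\end{tabular}
\end{center}
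The ratio of the two variances is unbounded in $t$. The elementary exact band rests on the second row, whereas $B(c^+)$ achieves finite-sample validity with the first. The correction in Remark~\ref{rem:psi} also matters here. Without it, $\psi(x)$ would be replaced by $F(t)^2/2$, and the entry $10.40$ by $4.99$.

\section{Conclusion}

Unknown load-sharing parameters do not prevent finite-sample inference for the entire baseline cdf. An exact conditional test leads to a band with guaranteed level on the whole half-line and with the smallest asymptotic width for its shape. The coverage of the band is at least $q$ rather than equal to $q$, which is unavoidable in the class covered by Theorem~\ref{thm:neg}. We do not know whether a randomized band, or one of another form, can have coverage exactly $q$ and the same asymptotic width. The conservativeness of $B(c^+)$ in small samples has not been assessed numerically.

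\section*{Appendix: Proofs and Auxiliary Results}

The quantities $J$, $T(F)$, and $\tg(F)$, and the coverage events of $B(c)$ and $\overline B$, depend on the data only through the values $\Lambda_F(X_i^{(j)})$. Except in the last proof, we therefore take $F$ to be standard exponential, so that $\Lambda_F(t)=t$, and write $T=T(F)$ and $S_j=S_j(\Lambda_F)$. The letters $C$ and $\kappa$ denote positive constants that do not depend on $M$ or $k$ and may change from line to line. We abbreviate $v=v_{\bg}$. The expected number of failures of one system up to time $x$ is $\mu(x)=\int_0^x\rho(s)\,ds$, which increases strictly from $0$ to $r$.

\begin{proof}[\underline{Proof of Lemma \ref{la:basic}}]
The numbers of systems waiting for their first, \dots, $r^{\text{th}}$ failure form a continuous-time Markov chain. Just before $t_k$, a failure of type $j$ has rate $\gamma_jY_{kj}$. Part (a) is the description of this chain by its jump chain and holding times; see \citet[Section~2.6]{Nor}.

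Counting the outstanding failures gives $m-k+1=\sum_j(r-j+1)Y_{kj}$. Hence $(m-k+1)/r\leq\sum_jY_{kj}\leq m-k+1$, which is the first claim of (b). The second follows from
\[
\sum_{i=m-k+1}^m\frac1{i^2}\asymp\sum_{i=m-k+1}^m\frac1{i(i+1)}=\frac{k}{(m-k+1)(m+1)}\,.
\]
For (c), note that $S_j(\Lambda)=\sum_kY_{kj}[\Lambda(t_k)-\Lambda(t_{k-1})]$. The derivative of $\log L$ with respect to $\log\eta_j$ is $\sum_k[\mathds 1\{J_k=j\}-p_{kj}(\be)]$. It vanishes at $\hg$, so $M=\sum_kp_{kj}(\hg)=\widehat\gamma_jS_j(\hL)$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:exact}}]
Each variable in formula \eqref{eq:Q} has a density, and ties have probability zero, because of the independent summands $e_{i1}/\gamma_1$. There are finitely many patterns, and $\hL(t_k)$ and $\hv_k$ are functions of the pattern. Thus $T=c$ forces one of the $X_i^{(j)}$ into a fixed finite set, and $\QQ_{\be}(T=c)=0$ for every $c$. Consequently,
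\[
\PP\big(F\in\mathcal C\,\big|\,\tg(F)=\be\big)=\QQ_{\be}\big(\be\in\hT,\ T\leq c(\be)\big)=q\,,
\]
and integration over $\be$ gives $\PP(F\in\mathcal C)=q$. Every $F_0\in\mathcal C$ satisfies $T(F_0)\leq c^+$, so the other claims follow from formula \eqref{eq:T}.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:neg}}]
Let $\bg=(\gamma_1,\theta,\dots,\theta)$. The event $A=\{T\leq\widehat c<\infty\}$ is a bounded subset of the sample space, and the coverage probability equals
\[
\PP(\widehat c=\infty)+\theta^{(r-1)M}I(\theta)\,,\qquad I(\theta)=\gamma_1^M\int_A\exp\{-\gamma_1S_1-\theta(S_2+\dots+S_r)\}\,dx\,.
\]
The function $I$ is entire, and (a) follows by letting $\theta\to0$.

In case (b), $A$ contains a neighborhood of a sample that has the given pattern and satisfies $t_k=\hL(t_k)$ for all $k$. Hence $I(\theta)>0$, while $I(\theta)\to0$ as $\theta\to\infty$. By Lemma~\ref{la:basic}(a), $\PP(\widehat c=\infty)$ is rational in $\theta$. If the coverage were constant, $I$ would be both rational and entire, hence a polynomial. This is a contradiction.
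\end{proof}

\begin{lemma}\label{la:K}
We have $|\phi(z)|\leq\sqrt{rz}$. If $g$ is not admissible, then $K_{\bg}=\infty$ almost surely. If $g$ is admissible, then:
\begin{enumerate}
\item[(a)] $\sqrt z/g(z)\to0$ as $z\to0$ and as $z\to\infty$, and $K_{\bg}<\infty$ almost surely;
\item[(b)] the cdf $H$ of $K_{\bg}$ is continuous and strictly increasing on $(c_0,\infty)$, where $c_0=\inf\{c:H(c)>0\}$. Under assumption \eqref{eq:BKMg}, $H$ is continuous everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}[\underline{Proof of Lemma \ref{la:K}}]
By the Cauchy--Schwarz inequality, $|\psi(x)|\leq x\leq\sqrt{\mu(x)v(x)}\leq\sqrt{rv(x)}$, which is the bound on $\phi$.

Along any sequence $z_i$ tending to $0$ or $\infty$, we have $\limsup_i|W(z_i)|/\sqrt{z_i}=\infty$ almost surely. Indeed, the upper limit exceeds any given number with positive probability by Fatou's lemma, and Blumenthal's zero-one law applies, after time inversion if $z_i\to\infty$. If $\sqrt z/g(z)$ does not vanish at both ends, it follows that $g$ is not admissible and that $K_{\bg}=\infty$. If it does, then $|\phi|/g$ is bounded, and $K_{\bg}$ is finite exactly when $\sup|W|/g$ is. The latter event has probability zero or one by the same law. This proves everything except (b).

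For finitely many $z_i$, the function $c\mapsto\PP(\max_i|\widetilde W(z_i)|/g(z_i)\leq c)$ is log-concave, because Gaussian measures are log-concave. Hence so is $H$, which gives continuity on $(c_0,\infty)$. A concave nondecreasing function that is constant on an interval stays constant thereafter. Since $H<1$ and $H(c)\to1$, the function $H$ is strictly increasing on $(c_0,\infty)$. Under \eqref{eq:BKMg}, the law of the iterated logarithm shows that $\widetilde W/g$ is a centered Gaussian element of the separable space $C_0(0,\infty)$. Every ball around the origin then has positive probability, so $c_0=0$, and clearly $H(0)=0$.
\end{proof}

In the setting of Theorem~\ref{thm:clt}, we write
\[
R_k=R_k(\bg^{(M)})\,,\qquad p_k=\big(p_{kj}(\bg^{(M)})\big)_{2\leq j\leq r}\,,\qquad a_k=\frac{\sqrt M}{R_k}\,,\qquad z_k=\sum_{l=1}^ka_l^2\,.
\]
For a fixed parameter, the asymptotic normality in the next lemma is contained in Theorem~5 of \citet{BKM}. The concavity argument is that of \citet{AG}.

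\begin{lemma}\label{la:fluid}
Let $\bg^{(M)}\to\bg$ and $s<r$. Uniformly in $k\leq sM$,
\begin{align*}
t_k&=\mu^{-1}(k/M)+o_P(1)\,,& p_k&=\pi(t_k)+o_P(1)\,,\\
z_k&=v(t_k)+o_P(1)\,,& \sum_{l\leq k}p_l/R_l&=\psi(t_k)+o_P(1)\,.
\end{align*}
Moreover, $L$ has a unique maximizer with probability tending to one, and $\hh\wconv Z$.
\end{lemma}

\begin{proof}[\underline{Proof of Lemma \ref{la:fluid}}]
The cdf of $X_1^{(j)}$ under $\bg^{(M)}$ converges uniformly to the one under $\bg$. By the Dvoretzky--Kiefer--Wolfowitz inequality, so does the empirical cdf of $X_1^{(j)},\dots,X_M^{(j)}$, in probability. Hence $k/M=\mu(t_k)+o_P(1)$ and $Y_{kj}/M=y_j(t_k)+o_P(1)$ uniformly in $k\leq m$. As $\rho$ is continuous and positive, the first two claims follow, together with $R_k/M=\rho(t_k)+o_P(1)$. Up to $o_P(1)$, the two sums are therefore Riemann sums for $\int_0^{t_k}\rho^{-2}\,d\mu=v(t_k)$ and $\int_0^{t_k}\pi\rho^{-1}\,d\mu=\psi(t_k)$. In the same way,
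\begin{equation}\label{eq:Sigma}
\frac1M\sum_{k=1}^m\big(\diag p_k-p_kp_k^\top\big)\longrightarrow\Sigma\qquad\text{in probability},
\end{equation}
because the summands are bounded and those with $k>sM$ contribute $O(r-s)$.

For $h=(h_2,\dots,h_r)$, let $\ell(h)$ be the value of $\log L$ at $\eta_j=\gamma_j^{(M)}e^{h_j/\sqrt M}$. By Lemma~\ref{la:basic}(a), $\sqrt M\,\nabla\ell(0)$ is a sum of bounded martingale differences with conditional covariances $\diag p_k-p_kp_k^\top$. The martingale central limit theorem gives $\nabla\ell(0)\wconv\mathcal N_{r-1}(0,\Sigma)$. The matrix $-\nabla^2\ell(h)$ is the left-hand side of formula \eqref{eq:Sigma} with $p_k$ evaluated at $\be$, which changes $p_k$ by $O(|h|/\sqrt M)$. Thus $\ell$ is concave, and $\nabla^2\ell\to-\Sigma$ in probability, uniformly on bounded sets. With probability tending to one, $\ell$ therefore has a strict local maximum at a point $\Sigma^{-1}\nabla\ell(0)+o_P(1)$. By concavity, it is the unique global one.
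\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:clt}}]
By Lemma~\ref{la:basic}(a),
\begin{equation}\label{eq:dec}
\sqrt M\,(t_k-\hL(t_k))=\sum_{l\leq k}a_l(\xi_l-1)+D_k\,,\qquad D_k=\sqrt M\sum_{l\leq k}\Big(\frac1{R_l}-\frac1{R_l(\hg)}\Big)\,.
\end{equation}
We show that the difference $\delta_k$ in the numerator of (a) satisfies, for every $b>1$,
\begin{equation}\label{eq:two}
\max_{k\leq m}|\delta_k|/\sqrt{\hv_k}=O_P(1)\,,\qquad\max_{k:\ 1/b\leq\hv_k\leq b}|\delta_k|=o_P(1)\,.
\end{equation}
This implies (a), since $\sqrt z/g(z)$ is uniformly small outside $[1/b,b]$ for large $b$. By Lemma~\ref{la:basic}(b), the indices in the second maximum lie in $[\kappa m,(1-\kappa)m]$ with probability tending to one. We treat the two terms in formula \eqref{eq:dec} separately.

\emph{The estimation error.} Lemma~\ref{la:fluid} gives $\hh\wconv Z$. Hence $R_l(\hg)/R_l=1+p_l^\top\hh/\sqrt M+O_P(1/M)$ uniformly in $l\leq m$, and, uniformly in $k\leq m$,
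\begin{equation}\label{eq:D}
\hv_k=z_k\big(1+O_P(M^{-1/2})\big)\,,\qquad D_k=\sum_{l\leq k}\frac{p_l^\top\hh+O_P(M^{-1/2})}{R_l}\,.
\end{equation}
The Cauchy--Schwarz inequality yields $\sum_{l\leq k}1/R_l\leq\sqrt{rz_k}$, so that $|D_k|=O_P(1)\sqrt{\hv_k}$ uniformly. For $k\leq(1-\kappa)m$, Lemma~\ref{la:fluid} yields $D_k=\psi(t_k)^\top\hh+o_P(1)=\phi(\hv_k)^\top\hh+o_P(1)$. As $|\phi(z)|\leq\sqrt{rz}$, the differences $D_k-\phi(\hv_k)^\top\hh$ have both properties in formula \eqref{eq:two}.

\emph{The sum of exponentials.} We use Skorokhod's embedding and dyadic blocks, as is customary for weighted approximations; see \citet{CH}. There are independent, identically distributed pairs $(W_k,\theta_k)$ of a standard Brownian motion and a stopping time such that $1+W_k(\theta_k)$ is standard exponential, $\E\theta_k=1$, and $\E\theta_k^2<\infty$ \citep[Theorem~37.6]{Bil}. Take them independent of $J$, and set $\xi_k=1+W_k(\theta_k)$. Concatenate the paths $a_kW_k(\cdot/a_k^2)$, each run for time $a_k^2\theta_k$, and continue with an independent Brownian motion. Given $J$, the resulting process $W$ is a standard Brownian motion. It is therefore independent of $J$, and
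\[
\sum_{l\leq k}a_l(\xi_l-1)=W(\tau_k)\,,\qquad\tau_k=\sum_{l\leq k}a_l^2\theta_l\,.
\]
Partition $\{1,\dots,m\}$ into the nonempty sets $I$ of the form
\[
\{k\leq m/2:\ 2^i\leq k<2^{i+1}\}\qquad\text{or}\qquad\{k>m/2:\ 2^i\leq m-k+1<2^{i+1}\}\,,\qquad i\geq0\,,
\]
and let $\zeta_I=2^i/m$ or $\zeta_I=m/2^i$, respectively. For $k\in I$, Lemma~\ref{la:basic}(b) gives $z_k\asymp\zeta_I$ and $\max_{l\leq k}a_l^2\leq C2^{-i}\zeta_I$. Hence $\Var(\tau_k\,|\,J)\leq C2^{-i}\zeta_I^2$, and Kolmogorov's inequality shows that
\[
\PP\Big(\max_{k\in I}|\tau_k-z_k|>\lambda2^{-i/4}\zeta_I\Big)\leq C\lambda^{-2}2^{-i/2}\,,\qquad\lambda>0\,.
\]
These bounds are summable over the blocks. In view of formula \eqref{eq:D} and $2^i\leq m$, the event that
\[
\zeta_I/\lambda\leq\hv_k\leq\lambda\zeta_I\,,\qquad\tau_k\leq\lambda\zeta_I\,,\qquad|\tau_k-\hv_k|\leq\lambda2^{-i/4}\zeta_I\qquad\text{for all $I$ and $k\in I$}
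\]
has probability arbitrarily close to one for large $M$, if $\lambda$ is large. On this event, $|W(\tau_k)-W(\hv_k)|\leq\lambda\,\omega_I\sqrt{\hv_k}$ for $k\in I$, where
\[
\omega_I=(\lambda\zeta_I)^{-1/2}\sup\big\{|W(z)-W(z')|:\ z,z'\leq\lambda\zeta_I,\ |z-z'|\leq2^{-i/4}\lambda\zeta_I\big\}\,.
\]
The $1/3$-H\"older norm of $W$ on $[0,1]$ is integrable, so Brownian scaling gives $\E\omega_I\leq C2^{-i/12}$. Thus $\sum_I\omega_I=O_P(1)$, and the sum over the blocks that meet $[\kappa m,(1-\kappa)m]$ is $o_P(1)$. This proves formula \eqref{eq:two}, and hence (a).

\emph{Part (b).} Let $\widetilde W_M=W+\phi^\top\hh$. Since $\hh$ is a function of $J$, we have $(W,\hh)\wconv(W,Z)$ with independent components. By Lemma~\ref{la:basic}(b), $\hv_1\to0$ and $\hv_m\to\infty$ in probability, and the points $\hv_k$ have spacings $O_P(1/M)$ on bounded sets. For any weight function, formula \eqref{eq:two} thus yields
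\[
T\geq\sup_{1/b\leq z\leq b}\frac{|\widetilde W_M(z)|}{g(z)}+o_P(1)\ \wconv\ \sup_{1/b\leq z\leq b}\frac{|\widetilde W(z)|}{g(z)}\,,
\]
and the limit increases to $K_{\bg}$ as $b\to\infty$. By Lemma~\ref{la:K}, this settles the non-admissible case. For admissible $g$, part (a) applies and gives $T\leq\sup_{z>0}|\widetilde W_M(z)|/g(z)+o_P(1)$. The supremum is Lipschitz continuous in $\hh$, because $|\phi|/g$ is bounded, and so it converges in distribution to $K_{\bg}$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:plugin}}]
Let $\be_n\to\bg$. By Theorem~\ref{thm:clt}, there are $M_1<M_2<\dots$ such that the law of $T$ for sample size $M_n$ and parameter $\be_n$ is within Prokhorov distance $1/n$ of the law of $K_{\be_n}$. The same theorem, applied along this sequence, shows that $K_{\be_n}\wconv K_{\bg}$. By Lemma~\ref{la:K}(b), $e_{\bg}(q)$ is therefore continuous in $\bg$. Hence $e_{\hg}(q)\to e_{\bg}(q)$ in probability, and the first claim follows.

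For the second claim, it suffices to show that $\sup_{t>0}\overline T(t)\wconv K_{\bg}$, where
\[
\overline T(t)=\frac{\sqrt M\,|1-e^{\hL(t)-t}|}{g(v_{\hg}(\hL(t)))}\,.
\]
On a bounded time interval, the spacings $t_k-t_{k-1}=\xi_k/R_k$ are uniformly $O_P(\log M/M)$. There, Theorem~\ref{thm:clt}(a) and Lemma~\ref{la:fluid} give $\sqrt M(t-\hL(t))=\widetilde W_M(v(t))+o_P(1)$ and $v_{\hg}(\hL(t))=v(t)+o_P(1)$ uniformly. Hence $\sup_{t\leq x}\overline T(t)\wconv\sup_{z\leq v(x)}|\widetilde W(z)|/g(z)$ for each $x$. It remains to prove that
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\limsup_{M\to\infty}\PP\Big(\sup_{t>x}\overline T(t)>\epsilon\Big)=0\,,\qquad\epsilon>0\,.
\end{equation}

\emph{The numerator.} Since $z_m\asymp M$, formulas \eqref{eq:dec} and \eqref{eq:D} and Kolmogorov's inequality give $D^*=\max_k|t_k-\hL(t_k)|=O_P(1)$. The increasing weight $g_0(z)=\sqrt{(1+z)\log\log(z+16)}$ is admissible, so $\sqrt M|t_k-\hL(t_k)|=O_P(1)\,g_0(\hv_k)$ uniformly in $k$. For $t_k\leq t<t_{k+1}$ with $1\leq k<m$, we have $\hL(t)-t\leq D^*$ and
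\[
|\hL(t)-t|\leq|\hL(t_k)-t_k|+|\hL(t_{k+1})-t_{k+1}|+\sqrt{\hv_{k+1}/M}\,,
\]
where $\hv_{k+1}=O_P(1)\,\hv_k$ by Lemma~\ref{la:basic}(b). Using $|1-e^w|\leq|w|e^{\max(w,0)}$, we obtain, uniformly in $k$ and $t_k\leq t<t_{k+1}$,
\begin{equation}\label{eq:num}
\sqrt M\,|1-e^{\hL(t)-t}|=O_P(1)\,g_0(\hv_k)\,.
\end{equation}
This also holds for $k=m$, because the left-hand side is at most $\sqrt Me^{D^*}=O_P(1)\sqrt{\hv_m}$.

\emph{The denominator.} Let $\overline G_{\be}$ be the survival function of $X_1^{(r)}$ under the parameter $\be$. We use four facts.
\begin{enumerate}
\item[(1)] Under $\be$, we have $\rho\leq(\max_j\eta_j)\overline G_{\be}$. Thus $1/v_{\be}(x)\leq(\max_j\eta_j)\overline G_{\be}(x-1)$ for $x\geq1$.
\item[(2)] Rescaling the spacings gives $\overline G_{\hg}(x)\leq\overline G_{\bg}(xe^{-|\hh|/\sqrt M})$. Also, $t_m=O_P(\log M)$.
\item[(3)] The hazard rate $\gamma_ry_r/\overline G_{\bg}$ of $X_1^{(r)}$ is at most $\gamma_r$.
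\item[(4)] The variables $\overline G_{\bg}(X_i^{(r)})$ are independent and uniform. Their order statistics satisfy $\max_iMU_{(i)}/i=O_P(1)$, by the representation through exponential partial sums and the strong law. At most $m-k+1$ of them are less than or equal to $\overline G_{\bg}(t_k)$. Hence $\overline G_{\bg}(t_k)=O_P(1)(m-k+1)/M=O_P(1)/\hv_k$ uniformly in $k$.
\end{enumerate}
With probability tending to one, it follows for all $k$ with $t_k\geq D^*+2$ that
\[
\frac1{v_{\hg}(\hL(t_k))}\leq C\,\overline G_{\bg}(t_k-D^*-2)\leq Ce^{\gamma_r(D^*+2)}\,\overline G_{\bg}(t_k)=\frac{O_P(1)}{\hv_k}\,.
\]
Given $\epsilon'>0$, there are thus constants $C$ and $\kappa$ such that, for every large $x$ and then all large $M$, the following holds with probability at least $1-\epsilon'$. Whenever $t>x$ and $t_k\leq t<t_{k+1}$, we have $v_{\hg}(\hL(t))\geq\kappa\hv_k\geq\kappa v(x-1)$, and the factor $O_P(1)$ in formula \eqref{eq:num} is at most $C$. Then
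\[
\sup_{t>x}\overline T(t)\leq C\sup_{z\geq\kappa v(x-1)}\frac{g_0(z/\kappa)}{g(z)}\,.
\]
By assumption \eqref{eq:BKMg}, this bound tends to zero as $x\to\infty$, which proves formula \eqref{eq:tail}.
\end{proof}

The next lemma transfers Theorem~\ref{thm:clt} to the conditional distributions. As these are singular with respect to the unconditional ones, an equicontinuity argument is needed; see \citet{Sw} for the general principle.

\begin{lemma}\label{la:cond}
If $g$ is admissible and $\bg^{(M)}\to\bg\in\Theta$, then $T\wconv K_{\bg}$ under $\QQ_{\bg^{(M)}}$.
\end{lemma}

\begin{proof}[\underline{Proof of Lemma \ref{la:cond}}]
We work in the unconditional model with parameter $\bg^{(M)}$, and define $V=(V_2,\dots,V_r)$ by
\[
V_j=\frac{\gamma_j^{(M)}S_j-M}{\sqrt M}=\frac1{\sqrt M}\Big(\sum_{k=1}^mp_{kj}\xi_k-M\Big)\,.
\]
The components are independent standardized gamma variables. Their joint density $f_V$ is continuous, and $f_V(0)\to(2\pi)^{-(r-1)/2}$ by Stirling's formula. Given $V=w$, the sample has law $\QQ_{\be}$ with $\eta_j=\gamma_j^{(M)}/(1+w_j/\sqrt M)$.

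Fix a bounded Lipschitz function $\chi\geq0$, and let $Q_M(w)$ be the expectation of $\chi(T)$ under this law. Almost surely, the pattern of the sample \eqref{eq:Q} is locally constant in $\be$, so $Q_M$ is continuous by dominated convergence. By the portmanteau theorem, it suffices to show that $\liminf_MQ_M(0)\geq\E\chi(K_{\bg})$.

\emph{Step 1: asymptotic independence.} For $h\in\R^{r-1}$, the likelihood ratio of the parameters $\gamma_j^{(M)}(1-h_j/\sqrt M)$, $2\leq j\leq r$, with respect to $\bg^{(M)}$ is $\exp\{h^\top V-|h|^2/2+o(1)\}$, with a non-random remainder. Theorem~\ref{thm:clt}(b) for these parameters gives $\E[\chi(T)e^{h^\top V}]\to e^{|h|^2/2}\,\E\chi(K_{\bg})$. By the continuity theorem for moment generating functions,
\begin{equation}\label{eq:indep}
\E\big[\chi(T)\mathds 1\{|V|\leq\epsilon\}\big]\longrightarrow\E\chi(K_{\bg})\,\PP(|N|\leq\epsilon)\,,\qquad\epsilon>0\,,
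\end{equation}
where $N$ is standard normal in $\R^{r-1}$.

\emph{Step 2: a change of variables.} As $x\to0$, we have $\pi_j(x)\asymp x^{j-1}$, so the functions $\pi_2,\dots,\pi_r$ are linearly independent. Choose $x_2,\dots,x_r>0$ such that the matrix with columns $\pi(x_2),\dots,\pi(x_r)$ is invertible. Choose $\delta'>0$ such that all matrices whose columns are within $\delta'$ of these have uniformly bounded inverses. For a small fixed $\delta>0$, the blocks
\[
I_s=\{k:\ |k/M-\mu(x_s)|\leq\delta\}\,,\qquad 2\leq s\leq r\,,
\]
are disjoint and lie in $[\kappa m,(1-\kappa)m]$, and their sizes satisfy $n_s\asymp M$. Let $\Omega_M$ be the event that $\hg$ lies in a fixed compact neighborhood of $\bg$ and that $|p_k-\pi(x_s)|\leq\delta'$ for all $s$ and $k\in I_s$. It depends only on $J$, and $\PP(\Omega_M)\to1$ by Lemma~\ref{la:fluid} if $\delta$ is small enough.

Write $\Gamma_s=\sum_{k\in I_s}\xi_k=n_s+\sqrt{n_s}\,U_s$. Let $\mathcal A$ be the $\sigma$-field generated by $J$, the ratios $\xi_k/\Gamma_s$ with $k\in I_s$, and the $\xi_k$ outside the blocks. The vector $U=(U_2,\dots,U_r)$ is independent of $\mathcal A$ and has independent components. For $n_s\geq3$, the characteristic function of $U_s$ has modulus $(1+u^2/n_s)^{-n_s/2}\leq(1+u^2/3)^{-3/2}$. Hence the density $f_U$ is bounded and Lipschitz, uniformly for large $M$.

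Given $\mathcal A$, both $V$ and the $t_k$ are affine functions of $U$. Specifically, $V=AU+V^0$ with an $\mathcal A$-measurable vector $V^0$ and
\[
A_{js}=\sqrt{n_s/M}\,\sum_{k\in I_s}p_{kj}\,\xi_k/\Gamma_s\,.
\]
The sum is a convex combination, so $\|A^{-1}\|\leq C$ on $\Omega_M$. Next, the derivative of $\sqrt M\,t_k$ with respect to $U_s$ vanishes for $k<\kappa m$, and it always lies between $0$ and $\sqrt{Mn_s}\max_{l\in I_s}1/R_l\leq C$. For $k\geq\kappa m$, the weights $g(\hv_k)$ are bounded away from zero on $\Omega_M$, by Lemmas~\ref{la:basic}(b) and \ref{la:K}(a). Therefore $T=\mathcal T(U)$ for an $\mathcal A$-measurable function $\mathcal T$ on $\R^{r-1}$ whose Lipschitz constant is at most $C$ on $\Omega_M$.

\emph{Step 3: comparison of densities.} The measure $\E[\chi(T)\mathds 1_{\Omega_M}\mathds 1\{V\in\cdot\}]$ has the Lebesgue density
\[
\Phi_M(w)=\E\Big[\mathds 1_{\Omega_M}\,\frac{\chi(\mathcal T(u_w))\,f_U(u_w)}{|\det A|}\Big]\,,\qquad u_w=A^{-1}(w-V^0)\,.
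\]
By Step 2, $\Phi_M$ is Lipschitz with a constant independent of $M$. Dropping $\mathds 1_{\Omega_M}$ shows that $\Phi_M\leq f_VQ_M$ almost everywhere, and by continuity also at $w=0$. Averaging $\Phi_M$ over the ball $\{|w|\leq\epsilon\}$ and using formula \eqref{eq:indep}, we find
\[
\liminf_{M\to\infty}f_V(0)\,Q_M(0)\geq\E\chi(K_{\bg})\,\frac{\PP(|N|\leq\epsilon)}{\operatorname{vol}\{|w|\leq\epsilon\}}-C\epsilon\,.
\]
As $\epsilon\to0$, the fraction tends to $\lim_Mf_V(0)$, which completes the proof.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:main}}]
We first show that
\begin{equation}\label{eq:Delta}
\E\Delta(\be)\leq2r/\sqrt M\,,\qquad\be\in\Theta\,,
\end{equation}
both under $\QQ_{\be}$ and in the unconditional model with parameter $\be$. In either case, $\widehat\beta_j$ differs from $M^{-1}\sum_i\exp(-\gamma_1X_i^{(j)})$ by at most the Kolmogorov distance between the empirical and the true cdf of the first failure times. The mean of this distance is at most $\sqrt{\pi/(2M)}$ by the Dvoretzky--Kiefer--Wolfowitz inequality. We have $|e^{-x/b}-e^{-x}|\leq|b-1|$ for $x\geq0$ and $b>0$. Deleting the factors $\bar e_l$ in formula \eqref{eq:Q} thus changes each average by at most $\sum_{l=2}^r|\bar e_l-1|$, which has mean at most $(r-1)/\sqrt M$. What remains are $r-1$ averages of independent $[0,1]$-valued variables with means $\beta_j(\be)$, each with standard deviation at most $1/(2\sqrt M)$. Adding the three contributions gives formula \eqref{eq:Delta}.

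By Markov's inequality, $\sup_{\be}d(\be)\leq\varepsilon_M$ for large $M$, and $\inf_{\be}\QQ_{\be}(\be\in\hT)\to1$. Lemmas~\ref{la:cond} and \ref{la:K}(b) now show that $c(\bg^{(M)})\to e_{\bg}(q)$ for every sequence $\bg^{(M)}\to\bg$. Hence, for each $C$,
\begin{equation}\label{eq:cunif}
\sup_{|\be-\bg|\leq C\varepsilon_M}|c(\be)-e_{\bg}(q)|\longrightarrow0\,.
\end{equation}
The mapping $\be\mapsto(\beta_2(\be),\dots,\beta_r(\be))$ is a diffeomorphism from $\Theta$ onto the open set $\{1/2>\beta_2>\dots>\beta_r>0\}$, with inverse $\eta_j=\gamma_1\beta_j/(\beta_{j-1}-\beta_j)$, where $\beta_1=1/2$. Since $\Delta(\bg)=o_P(\varepsilon_M)$, we obtain with probability tending to one
\begin{equation}\label{eq:balls}
\{\be\in\Theta:|\be-\bg|\leq\kappa\varepsilon_M\}\ \subset\ \hT\ \subset\ \{\be\in\Theta:|\be-\bg|\leq C\varepsilon_M\}\,.
\end{equation}
Formulas \eqref{eq:cunif} and \eqref{eq:balls} give $c^\pm\to e_{\bg}(q)$, and the statement on the coverage follows from Theorem~\ref{thm:clt}(b). For $t_k<t<t_{k+1}$ with $1\leq k<m$, the left-hand side of formula \eqref{eq:width} equals $\sqrt M/R_{k+1}(\hg)+c^+[g(\hv_k)+g(\hv_{k+1})]$. Lemma~\ref{la:fluid} and formula \eqref{eq:D} yield the asserted limit.

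For (b), let $F_0\in\mathcal F$ satisfy $T(F_0)\leq c^-$. Each observation enters $S_j$ at most once, with coefficient $\pm1$. On the event that $\hg$ maximizes $L$, Lemma~\ref{la:basic}(b) and (c) give
\[
\Big|\frac1{\widetilde\gamma_j(F_0)}-\frac1{\widehat\gamma_j}\Big|=\frac{|S_j(\Lambda_{F_0})-S_j(\hL)|}{M}\leq\frac{C\,c^-}{M^{3/2}}\sum_{k=1}^m(1+\hv_k)=O_P\Big(\frac{\log M}{\sqrt M}\Big)\,.
\]
The bound depends only on $J$ and is $o_P(\varepsilon_M)$, as is $|\hg-\bg|$. By formula \eqref{eq:balls}, with probability tending to one, $\tg(F_0)\in\hT$ for all such $F_0$ simultaneously. Then $T(F_0)\leq c^-\leq c(\tg(F_0))$, so $F_0\in\mathcal C$. The second inclusion is part of Theorem~\ref{thm:exact}.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:lower}}]
Since $\PP(K_{\bg}\leq c)<q$, there are $0<x_1<\dots<x_n$ such that $(\widetilde W(v(x_s)))_{s\leq n}$ lies in the box
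\[
\mathcal B=\{w\in\R^n:\ |w_s|\leq c\,g(v(x_s))\text{ for all }s\}
\]
with probability less than $q$. Let $f_s(x)=\mathds 1\{x\leq x_s\}/\rho(x)$ and $f=(f_1,\dots,f_n)^\top$. For $\theta\in\R^n$ and $b=(b_2,\dots,b_r)^\top$, consider the submodel with parameters $\gamma_je^{b_j}$, where $b_1=0$, and cumulative baseline hazard
\[
\Lambda_{\theta,b}(t)=\int_0^{\Lambda_F(t)}\exp\{\theta^\top f(x)-b^\top\pi(x)\}\,dx\,.
\]
The exponent is bounded, so the corresponding cdf belongs to $\mathcal F$.

On the time scale $x=\Lambda_F(t)$, a system waiting for its $j^{\text{th}}$ failure has intensity $\gamma_j\exp\{\theta^\top f(x)+b_j-b^\top\pi(x)\}$. The exponent is linear in $(\theta,b)$ with a bounded gradient $\sigma_j(x)$. The density of one system is thus smooth in the parameter, with score locally bounded by $C(1+\Lambda_F(X_1^{(r)}))$. Hence the submodel is differentiable in quadratic mean \citep[Lemma~7.6]{vdV}. Its information matrix at the origin is
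\[
\sum_{j=1}^r\int_0^\infty\sigma_j\sigma_j^\top\,\pi_j\,\rho\,dx=\begin{pmatrix}\mathbf V&0\\0&\Sigma\end{pmatrix},\qquad\mathbf V=\big(v(\min(x_s,x_{s'}))\big)_{s,s'\leq n}\,.
\]
Let $t_s^*=\Lambda_F^{-1}(x_s)$. The vector $(\Lambda_{\theta,b}(t_s^*))_{s\leq n}$ has derivative $(\mathbf V,-\boldsymbol\Psi)$ at the origin, where $\boldsymbol\Psi$ has rows $\psi(x_s)^\top$. Its information bound is therefore $\mathbf V+\boldsymbol\Psi\Sigma^{-1}\boldsymbol\Psi^\top$, which is the covariance matrix of $(\widetilde W(v(x_s)))_{s\leq n}$.

We apply the local asymptotic minimax theorem \citep[Theorem~8.11]{vdV} with the bowl-shaped loss $\mathds 1\{w\notin\mathcal B\}$. It states that, for every sequence of estimators of this vector, there is a finite set $\mathcal H$ with
\begin{equation}\label{eq:lam}
\liminf_{M\to\infty}\ \max_{(\theta,b)\in\mathcal H/\sqrt M}\PP_{\theta,b}\big(\sqrt M\cdot\text{estimation error}\notin\mathcal B\big)>1-q\,.
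\end{equation}
Suppose that the assertion fails. Then, with probability tending to one under $(F,\bg)$, each interval $[l_M(t_s^*),u_M(t_s^*)]$ has length at most $2c\,g(v(x_s))/\sqrt M$. By contiguity, the same is true under each local alternative. Take the midpoints of these intervals as estimators, and zero if an interval is unbounded. Whenever the intervals are this short and cover the true values, the scaled error lies in $\mathcal B$. The left-hand side of formula \eqref{eq:lam} is thus at most $1-q$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andersen and Gill(1982)]{AG}
Andersen, P.~K. and Gill, R.~D. (1982). Cox's regression model for counting processes: A large sample study. \emph{Ann. Statist.}, 10:1100--1120.

\bibitem[Bedbur et~al.(2025)]{BKM}
Bedbur, S., K\"ohne, J., and Mies, F. (2025). Simultaneous nonparametric confidence bands for load-sharing systems. arXiv:2504.21219.

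\bibitem[Begun et~al.(1983)]{BHHW}
Begun, J.~M., Hall, W.~J., Huang, W.-M., and Wellner, J.~A. (1983). Information and asymptotic efficiency in parametric-nonparametric models. \emph{Ann. Statist.}, 11:432--452.

\bibitem[Berger and Boos(1994)]{BB}
Berger, R.~L. and Boos, D.~D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.}, 89:1012--1016.

\bibitem[Beutner(2008)]{Beu}
Beutner, E. (2008). Nonparametric inference for sequential $k$-out-of-$n$ systems. \emph{Ann. Inst. Statist. Math.}, 60:605--626.

\bibitem[Billingsley(1995)]{Bil}
Billingsley, P. (1995). \emph{Probability and Measure}. Wiley, third edition.

\bibitem[Cramer and Kamps(1996)]{CK}
Cramer, E. and Kamps, U. (1996). Sequential order statistics and $k$-out-of-$n$ systems with sequentially adjusted failure rates. \emph{Ann. Inst. Statist. Math.}, 48:535--549.

\bibitem[Cs\"org\H{o} et~al.(1986)]{CCHM}
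Cs\"org\H{o}, M., Cs\"org\H{o}, S., Horv\'ath, L., and Mason, D.~M. (1986). Weighted empirical and quantile processes. \emph{Ann. Probab.}, 14:31--85.

\bibitem[Cs\"org\H{o} and Horv\'ath(1993)]{CH}
Cs\"org\H{o}, M. and Horv\'ath, L. (1993). \emph{Weighted Approximations in Probability and Statistics}. Wiley.

\bibitem[Dobler et~al.(2019)]{DPS}
Dobler, D., Pauly, M., and Scheike, T.~H. (2019). Confidence bands for multiplicative hazards models: Flexible resampling approaches. \emph{Biometrics}, 75:906--916.

\bibitem[D\"umbgen and Wellner(2023)]{DW}
D\"umbgen, L. and Wellner, J.~A. (2023). A new approach to tests and confidence bands for distribution functions. \emph{Ann. Statist.}, 51:260--289.

\bibitem[Gill(1983)]{Gill}
Gill, R.~D. (1983). Large sample behaviour of the product-limit estimator on the whole line. \emph{Ann. Statist.}, 11:49--58.

\bibitem[Gleser and Hwang(1987)]{GH}
Gleser, L.~J. and Hwang, J.~T. (1987). The nonexistence of $100(1-\alpha)\%$ confidence sets of finite expected diameter in errors-in-variables and related models. \emph{Ann. Statist.}, 15:1351--1362.

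\bibitem[Hultberg et~al.(2026)]{HZR}
Hultberg, B., Zachariah, D., and Ribeiro, A.~H. (2026). Anytime valid confidence bands for distribution functions. arXiv:2610.36149.

\bibitem[Kamps(1995)]{Kam}
Kamps, U. (1995). A concept of generalized order statistics. \emph{J. Statist. Plann. Inference}, 48:1--23.

\bibitem[Kvam and Pe\~na(2005)]{KP}
Kvam, P.~H. and Pe\~na, E.~A. (2005). Estimating load-sharing properties in a dynamic reliability system. \emph{J. Amer. Statist. Assoc.}, 100:262--272.

\bibitem[Lin et~al.(1994)]{LFW}
Lin, D.~Y., Fleming, T.~R., and Wei, L.~J. (1994). Confidence bands for survival curves under the proportional hazards model. \emph{Biometrika}, 81:73--81.

\bibitem[Mies and Bedbur(2020)]{MB}
Mies, F. and Bedbur, S. (2020). Exact semiparametric inference and model selection for load-sharing systems. \emph{IEEE Trans. Reliab.}, 69:863--872. arXiv:1909.07187.

\bibitem[Norris(1997)]{Nor}
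Norris, J.~R. (1997). \emph{Markov Chains}. Cambridge University Press.

\bibitem[Stepanova and Pavlenko(2014)]{SP}
Stepanova, N. and Pavlenko, T. (2014). Goodness-of-fit tests based on sup-functionals of weighted empirical processes. arXiv:1406.0526.

\bibitem[Sweeting(1989)]{Sw}
Sweeting, T.~J. (1989). On conditional weak convergence. \emph{J. Theoret. Probab.}, 2:461--474.

\bibitem[van~der Vaart(1998)]{vdV}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\end{thebibliography}

\end{document}
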